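\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\ho}{\mathrm{ho}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\MakeUppercase{The homotopy category is universal, unless the universe is Woodin}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every locally small category admits a faithful functor to the homotopy category of CW complexes if and only if the cardinality of the universe is not a Woodin cardinal, i.e.\ if and only if weak Vop\v{e}nka's principle fails. In that case connected $2$-types already suffice. In the opposite case, one explicit category admits no faithful functor to the homotopy category of any combinatorial model category.
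\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Subcategories of the homotopy category}

A category is \bit{concrete} if it admits a faithful functor to sets. In 1970, Freyd proved that the homotopy category $\Ho$ of CW complexes is not concrete \cite{Freyd}. Inverting weak equivalences thus produces morphisms which cannot be represented as functions, and one would like to know how far this goes: which categories admit a faithful functor to $\Ho$?

The strongest possible answer is that all of them do. Let us call a category \bit{universal} if it receives a faithful functor from every locally small category. Universal categories exist by a construction of Trnkov\'a \cite{Trnkova}. Moreover, Ku\v{c}era showed that every category is a quotient of a concrete one \cite{Kucera}, so the fact that $\Ho$ is such a quotient imposes no restriction. In this paper we decide whether $\Ho$ is universal. The answer depends on the inaccessible cardinal $\kappa$ which separates small sets from large ones.

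\begin{thm*}[\ref{positive}]
If $\kappa$ is not a \bit{Woodin cardinal}, then every locally small category admits a faithful functor to the homotopy category of connected $2$-types.
\end{thm*}

\begin{thm*}[\ref{negative}]
If $\kappa$ is a Woodin cardinal, then there is a category, with at most two morphisms in each hom-set, which admits no faithful functor to the homotopy category of any \bit{combinatorial model category}.
\end{thm*}

\noindent We also show that $1$-types never suffice (Proposition \ref{one-types}).

\begin{rem}
Woodin cardinals are limits of measurable cardinals. So the first theorem applies to the smallest Grothendieck universe containing an infinite set, and to every universe if $V=L$. In those cases, the stable homotopy category, the homotopy category of all topological spaces, $\Ho^{op}$, and $\Ho$ itself all admit faithful functors to the homotopy category of $2$-types. We make no claim about \textit{full} embeddings.
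\end{rem}

\begin{rem}
The closest results in the literature are the following.
\begin{itemize}
\item Di Liberti and Loregian extend Freyd's theorem to the homotopy categories of many other model categories \cite{DLL}. These results show that certain categories are not concrete, but do not identify their subcategories.
\item By a theorem of Hedrl\'in and Ku\v{c}era, every \textit{concrete} category embeds fully into graphs if the measurable cardinals are bounded (see \cite{PT}). Prze\'zdziecki embeds graphs into groups, and thence into $\Ho$, fully up to trivial maps \cite{PrzGroups}. A faithful functor which factors through graphs can only exist on a concrete category.
\item Large cardinals are known to govern the existence of localizations in $\Ho$ \cite{CSS,PrzGroups}. The principle relevant to us was introduced by Ad\'amek, Rosick\'y and Trnkov\'a \cite{ART}, and its strength was determined by Wilson \cite{Wil1,Wil2}.
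\end{itemize}
As far as we know, the universality of $\Ho$ had not previously been decided under any set-theoretic hypothesis.
\end{rem}

\begin{rem}
To embed a category $\A$, we resolve it by a functor $\pi:\K\to\A$, where each object of $\K$ maps to only a small set of objects. We then build a diagram of modules on $\K$ and take its homotopy left Kan extension along $\pi$. Homotopy colimits tend to create unwanted homotopies, and most of our work goes into ruling these out. We do so by attaching a trace to a hypothetical homotopy at each level of $\K$, and showing that this trace does not depend on the level.
\end{rem}

\subsection{Conventions}

We work in ZFC and fix a strongly inaccessible cardinal $\kappa$. A set is \bit{small} if its cardinality is less than $\kappa$. A category is \bit{locally small} if it has small hom-sets and at most $\kappa$ isomorphism classes of objects; passing to a skeleton, we assume that it has at most $\kappa$ objects. We write $\Ho$ for the unpointed homotopy category of CW complexes with a small set of cells. Local presentability and combinatoriality are understood relative to $\kappa$. A graph is a set with a binary relation.

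We write $k=\mathbb{F}_2$, although we retain signs for readability. Chain complexes are graded homologically, and $D(R)$ denotes the derived category of a ring $R$.

\subsection{Outline}

The paper is arranged as follows.
\begin{itemize}
\item In \S\ref{sec:statements}, we state the main results and prove the negative ones.
\item In \S\ref{sec:modules}, we state a lifting theorem for modules over \textit{descending categories} (Theorem \ref{lifting}), and reduce it to a statement of linear algebra (Proposition \ref{constraints suffice}).
\item In \S\ref{sec:traces}, we prove Proposition \ref{constraints suffice}.
\item In \S\ref{sec:proof}, we deduce Theorem \ref{positive}.
\end{itemize}

\section{Universality and Woodin cardinals}\label{sec:statements}

We state our results in \S\ref{subsec:statements}. The obstructions to universality are established in \S\ref{subsec:obstruction}; the construction of embeddings occupies the remaining sections.

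\subsection{Universal homotopy categories}\label{subsec:statements}

We use Woodin cardinals only through the following characterization. It is Wilson's theorem that weak Vop\v{e}nka's principle is equivalent both to its semi-weak form \cite{Wil1} and to the assertion that the class of ordinals is Woodin \cite{Wil2}, read in the model $(V_\kappa,V_{\kappa+1})$.

\begin{thm}[Wilson]\label{wilson}
The cardinal $\kappa$ fails to be Woodin if and only if there is a sequence $(H_\alpha)_{\alpha<\kappa}$ of small graphs such that a homomorphism $H_\beta\to H_\alpha$ exists precisely when $\alpha\leq\beta$.
\end{thm}

Our main result is the following.

\begin{thm}\label{positive}
Suppose that $\kappa$ is not Woodin, and let $\A$ be a locally small category. Then there is a functor $\Theta$ from $\A$ to (not necessarily small) simplicial sets such that
\begin{itemize}
\item each $\Theta(a)$ is weakly equivalent to a small connected CW complex with $\pi_n=0$ for $n>2$, and
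\item the induced functor $\A\to\Ho$ is faithful.
\end{itemize}
\end{thm}

Its hypothesis is necessary, as is witnessed by a variant of Isbell's example of a non-concrete category \cite{Isbell}.

\begin{notn}
Let $\W$ be the category with objects $b_\beta$, $o$ and $c_\gamma$ (for $\beta,\gamma<\kappa$), generated by morphisms
\[ f_\beta : b_\beta\to o \qquad\text{and}\qquad g_\gamma,g'_\gamma : o\to c_\gamma \]
subject to the relations $g_\gamma f_\beta=g'_\gamma f_\beta$ for $\gamma<\beta$.
\end{notn}

\begin{thm}\label{negative}
Suppose that $\kappa$ is Woodin, and let $\M$ be a combinatorial model category. Then there is no faithful functor $\W\to\ho(\M)$.
\end{thm}

Since simplicial sets form a combinatorial model category, these theorems combine to give a complete answer.

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item The homotopy category $\Ho$ is universal.
\item The homotopy category of small connected $2$-types is universal.
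\item The homotopy category of some combinatorial model category is universal.
\item The cardinal $\kappa$ is not Woodin.
\end{enumerate}
\end{cor}

\begin{rem}
The embedding of Theorem \ref{positive} is homotopy coherent, being induced by a strict functor. Hence, if $\kappa$ is not Woodin, every $\infty$-category whose homotopy category is locally small admits a functor to the $\infty$-category of small spaces which is injective on homotopy classes of maps. The large values of $\Theta$ are unavoidable: if they were all small, then $\A$ would be concrete.
\end{rem}

\subsection{Obstructions}\label{subsec:obstruction}

\begin{proof}[Proof of Theorem \ref{negative}]
Suppose we are given a faithful functor $\W\to\ho(\M)$. Represent the images of the objects by bifibrant objects $B_\beta$, $O$ and $C_\gamma$, and the images of the generators by maps bearing the same names. Let $E_\gamma\to O$ be the pullback of a path object fibration $C_\gamma^I\to C_\gamma\times C_\gamma$ along $(g_\gamma,g'_\gamma)$. A map $h:B\to O$ with cofibrant source lifts to $E_\gamma$ if and only if $g_\gamma h=g'_\gamma h$ in $\ho(\M)$. So $f_\beta$ lifts to $E_\gamma$ if and only if $\gamma<\beta$.

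Let $P_\beta$ be a cofibrant object with an acyclic fibration to the product $\prod_{\gamma<\beta}E_\gamma$, formed in $\M_{/O}$. By lifting, we obtain maps $B_\beta\to P_\beta$ over $O$, as well as maps $P_\beta\to P_\gamma$ over $O$ for $\gamma\leq\beta$. For $\gamma<\beta$ there is no map $P_\gamma\to P_\beta$ over $O$, since the composite
\[ B_\gamma\to P_\gamma\to P_\beta\to E_\gamma \]
would be a lift of $f_\gamma$. The locally presentable category $\M_{/O}$ embeds fully into small graphs \cite[Theorem 2.65]{AR}. By Theorem \ref{wilson}, the images of the $P_\beta$ show that $\kappa$ is not Woodin.
\end{proof}

The same category shows that the number $2$ in Theorem \ref{positive} is optimal.

\begin{prop}\label{one-types}
For any $\kappa$, there is no faithful functor from $\W$ to the homotopy category of small $1$-types.
\end{prop}

\begin{proof}
Given a map $h:B\to O$ of $1$-types, each component of $B$ determines a component of $O$ and a conjugacy class of subgroups of its fundamental group. Let $I(h)$ be the set of pairs so obtained. Whether $h$ equalizes two maps from $O$ to a $1$-type, up to homotopy, depends only on $I(h)$. For fixed $O$, this invariant takes only a small set of values. So any functor as in the statement has $I(f_\beta)=I(f_{\beta'})$ for some $\beta<\beta'$. Since $g_\beta f_{\beta'}=g'_\beta f_{\beta'}$, it then identifies the distinct morphisms $g_\beta f_\beta$ and $g'_\beta f_\beta$.
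\end{proof}

\section{Modules over descending categories}\label{sec:modules}

In \S\ref{subsec:lifting} we state the algebraic result on which Theorem \ref{positive} rests, and divide it into two propositions. The first of these contains all of the set theory, and is proved in \S\ref{subsec:independent}.

\subsection{The lifting theorem}\label{subsec:lifting}

\begin{defn}
A \bit{descending category} is a locally small category $\K$ with a \bit{level} function $\ell:\mathrm{ob}(\K)\to\kappa$ which has small fibers and satisfies $\ell(y)\geq\ell(y')$ for every morphism $y\to y'$. We write $\K_{\leq\gamma}$ and $\K_{<\gamma}$ for the evident small full subcategories.
\end{defn}

\begin{notn}
A \bit{module} on $\K$ is a covariant functor to small $k$-vector spaces, and a \bit{presheaf} is a contravariant one. A presheaf is \bit{free} if it is a direct sum of presheaves of the form $k[\hom(-,y)]$. The pointwise dual of a presheaf $Y$ is a module $Y^*$.

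For a module $M$, we write $M_{<\gamma}\subset M$ for the submodule which agrees with $M$ in levels less than $\gamma$ and vanishes elsewhere. We set $M_{\leq\gamma}=M_{<\gamma+1}$ and $M_{\geq\gamma}=M/M_{<\gamma}$.

For a presheaf $X$ on $\K_{\leq\alpha}$, we write $X\otimes M$ for the coend $\int^{y\in\K_{\leq\alpha}}X(y)\otimes_k M(y)$. Note that if $\gamma\leq\alpha+1$ and $M=M_{<\gamma}$, then this may equally be computed over $\K_{<\gamma}$.
\end{notn}

\begin{defn}
A \bit{lifting problem} on $\K$ consists of an ordinal $\alpha<\kappa$, an exact sequence
\[ 0\to N\xrightarrow{\iota}P\to X\to 0 \]
of presheaves on $\K_{\leq\alpha}$ with $P$ free, an object $x\in\K_{\leq\alpha}$, and an element $p\in P(x)$. It is \bit{trivial} if $p\in N(x)$. A \bit{solution} in a module $M$ is a linear map $\Lambda:M(x)\to N\otimes M$ such that $(\iota\otimes 1)\Lambda(t)=p\otimes t$ for all $t\in M(x)$.
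\end{defn}

\begin{thm}\label{lifting}
Suppose that $\kappa$ is not Woodin, and let $\K$ be a descending category. Then there is a small nonabelian free group $\Gamma$ and a functor $J$ from $\K$ to small $k[\Gamma]$-modules such that every lifting problem with a $\Gamma$-equivariant solution in $J$ is trivial.
\end{thm}

The action of $\Gamma$ serves to encode a large family of conditions of the following kind.

\begin{defn}
A \bit{constraint} on a module $\Pi$ is a map of modules $q:\Pi\to Q$. A solution $\Lambda$ in $\Pi$ \bit{obeys} $q$ if $(1\otimes q)\Lambda(t)=0$ for every $t\in\Pi(x)$ with $q(t)=0$. A family of constraints $(q_i:\Pi\to Q_i)_{i<\kappa}$ is \bit{sparse} if for each $y\in\K$ the set of $i$ with $Q_i(y)\neq 0$ is small.
\end{defn}

Theorem \ref{lifting} is the conjunction of the next two results.

\begin{prop}\label{constraints enforced}
Suppose that $\kappa$ is not Woodin, and let $(q_i)_{i<\kappa}$ be a sparse family of constraints on a module $\Pi$. Then there is a small nonabelian free group $\Gamma$ and a functor $J$ from $\K$ to small $k[\Gamma]$-modules such that every lifting problem with a $\Gamma$-equivariant solution in $J$ has a solution in $\Pi$ obeying all the $q_i$.
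\end{prop}

\begin{prop}\label{constraints suffice}
Every descending category carries a module $\Pi$ with a sparse family of constraints, such that every lifting problem with a solution in $\Pi$ obeying all of these constraints is trivial.
\end{prop}

We postpone the proof of Proposition \ref{constraints suffice} to \S\ref{sec:traces}.

\subsection{Independent families}\label{subsec:independent}

For a set $\Sigma$, a \bit{$\Sigma$-space} will mean a $k$-vector space with a family of linear operators indexed by $\Sigma$. The second half of the next proof is a linearization argument of Prze\'zdziecki \cite{PrzAb}.

\begin{lem}\label{independent}
Suppose that $\kappa$ is not Woodin. Then there is a small set $\Sigma_0$, and there are small $\Sigma_0$-spaces with vectors $(T_i,\tau_i)$ and $(Z_i,z_i)$ for $i<\kappa$, such that a $\Sigma_0$-linear map $T_j\to Z_i$ carrying $\tau_j$ to $z_i$ exists precisely when $i\neq j$.
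\end{lem}

\begin{proof}
We first solve the analogous problem for \textit{structures}, by which we mean sets with two binary relations $E$ and $D$. Take $(H_\alpha)$ as in Theorem \ref{wilson}; these graphs are necessarily nonempty. We define three families of structures.
\begin{itemize}
\item $U_i$ is the graph $H_{i+1}$, with $E$ its edge relation and $D$ the total relation.
\item $V_i$ is the ordinal $i+1$, with $E$ the total relation and $D$ its strict order.
\item $G'_j$ is the set $H_j\times(j+2)$. Two elements are $E$-related if their first coordinates form an edge, and $D$-related if their second coordinates are in strictly increasing order.
\end{itemize}
Set $G_i=U_i\sqcup V_i$. The two projections give homomorphisms $G'_j\to U_i$ for $i<j$ and $G'_j\to V_i$ for $i>j$. On the other hand, $G'_j$ is connected via $D$, so a homomorphism $G'_j\to G_j$ would land in $U_j$ or in $V_j$. It would then restrict to a graph homomorphism $H_j\to H_{j+1}$ or to a strictly increasing map $j+2\to j+1$, and neither exists. Thus there is a homomorphism $G'_j\to G_i$ precisely when $i\neq j$.

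Now choose one representative of each isomorphism class of countable structures, including the empty one, and let $\Sigma_0$ be the set of homomorphisms between these. For a structure $G$, let $L(G)$ be the vector space with basis the homomorphisms $C\to G$ from representatives $C$. An element $v\in\Sigma_0$ acts on a basis element $h$ by $h\circ v$ when this is defined, and by zero otherwise. Let $z\in L(G)$ be the basis element $\emptyset\to G$. Homomorphisms of structures induce $\Sigma_0$-linear maps preserving $z$.

Conversely, let $\varphi:L(G')\to L(G)$ be a $\Sigma_0$-linear map preserving $z$. For each countable substructure $C\subset G'$, applying $\varphi$ to the inclusion gives an element $\varphi_C\in k[\hom(C,G)]$. These elements are compatible with restriction, and $\varphi_\emptyset\neq 0$. So the size $n(C)$ of the support of $\varphi_C$ is positive and nondecreasing in $C$. Since countable substructures are closed under countable unions, $n$ attains a maximum at some $C_0$. For $C_0\subset C\subset C'$, restriction is then a bijection from the support of $\varphi_{C'}$ to that of $\varphi_C$. Hence any element of the support of $\varphi_{C_0}$ extends compatibly to all $C\supset C_0$, which yields a homomorphism $G'\to G$. We may therefore take $(T_j,\tau_j)=(L(G'_j),z)$ and $(Z_i,z_i)=(L(G_i),z)$.
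\end{proof}

\begin{proof}[Proof of Proposition \ref{constraints enforced}]
In the notation of Lemma \ref{independent}, define
\[ \Omega=\prod_{i<\kappa}(Q_i\otimes_k Z_i) \qquad\text{and}\qquad J_0=\Pi\oplus\Omega . \]
These have small values by sparseness. We make $J_0$ into a functor to $\Sigma$-spaces, where $\Sigma=\Sigma_0\sqcup\{e,\theta\}$, as follows.
\begin{itemize}
\item $\Sigma_0$ acts on $\Omega$ through the $Z_i$, and by zero on $\Pi$.
\item $e$ is the projection onto $\Pi$.
\item $\theta$ vanishes on $\Omega$, and takes $t\in\Pi$ to $(q_i(t)\otimes z_i)_i\in\Omega$.
\end{itemize}

Suppose that a lifting problem has a $\Sigma$-linear solution in $J_0$. As this commutes with $e$, it is the sum of a solution $\Lambda$ in $\Pi$ and a $\Sigma_0$-linear map $\Lambda':\Omega(x)\to N\otimes\Omega$. Moreover, $\Lambda'\theta=(1\otimes\theta)\Lambda$. We claim that $\Lambda$ obeys each $q_j$.

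Let $t\in\Pi(x)$ satisfy $q_j(t)=0$, and put $n=(1\otimes q_j)\Lambda(t)\in N\otimes Q_j$. For $i\neq j$, choose a $\Sigma_0$-linear map $h_i:T_j\to Z_i$ carrying $\tau_j$ to $z_i$, and put $h_j=0$. Then $h=(q_i(t)\otimes h_i)_i$ is a $\Sigma_0$-linear map $T_j\to\Omega(x)$ with $h(\tau_j)=\theta(t)$. The composite
\[ T_j\xrightarrow{h}\Omega(x)\xrightarrow{\Lambda'}N\otimes\Omega\to(N\otimes Q_j)\otimes_k Z_j \]
therefore carries $\tau_j$ to $n\otimes z_j$. If $n$ were nonzero, then composing with a functional taking $n$ to $1$ would contradict Lemma \ref{independent}. This proves the claim.

It remains to replace operators by automorphisms. Let $\Gamma$ be the free group on $\Sigma\sqcup\{a,b\}$. For a $\Sigma$-space $M$, let $\Gamma$ act on $M\oplus M$ by
\[ a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad \sigma\mapsto\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}\quad(\sigma\in\Sigma). \]
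A linear map $M\oplus M\to M'\oplus M'$ commuting with $a$ and $b$ has the form $\varphi\oplus\varphi$, and it commutes with the other generators if and only if $\varphi$ is $\Sigma$-linear. So this construction is fully faithful. It also commutes with $N\otimes-$ and $P\otimes-$. Hence $J=J_0\oplus J_0$ has the required property.
\end{proof}

\section{The proof of Proposition \ref{constraints suffice}}\label{sec:traces}

We construct $\Pi$ and its constraints in \S\ref{subsec:construction}. In \S\ref{subsec:classes} we associate a family of tensors to any solution, and in \S\ref{subsec:traces} we compute their traces. This section makes no assumption on $\kappa$ beyond inaccessibility.

\subsection{The constraints}\label{subsec:construction}

For $\gamma<\kappa$, put $\lambda_\gamma=\aleph_0+|\gamma|+|\mathrm{mor}(\K_{\leq\gamma})|$.

\begin{defn}
A presheaf on $\K$ is \bit{$\gamma$-bounded} if it is the cokernel of a map between direct sums of at most $\lambda_\gamma^+$ presheaves $k[\hom(-,y)]$ with $\ell(y)\leq\gamma$. Equivalently, it is the left Kan extension of a presheaf on $\K_{\leq\gamma}$ with at most $\lambda_\gamma^+$ elements.
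\end{defn}

A $\delta$-bounded presheaf is $\gamma$-bounded for all $\gamma\geq\delta$, and a direct sum of at most $\lambda_\gamma^+$ many $\gamma$-bounded presheaves is $\gamma$-bounded. The $\gamma$-bounded presheaves form an essentially small category, and we choose a small set $I_\gamma$ of representatives for its isomorphism classes. We define
\[ \Pi=\prod_{\gamma<\kappa}\ \prod_{Y\in I_\gamma}\left(Y^*_{\geq\gamma}\times Y^*_{\geq\gamma}\right), \]
and we denote the coordinates of an element $t$ by $t^0_{\gamma,Y}$ and $t^1_{\gamma,Y}$. At an object $y$, only the factors with $\gamma\leq\ell(y)$ are nonzero. So $\Pi$ has small values.

For each $\gamma<\kappa$, we impose the following constraints.
\begin{itemize}
\item[(A)] For $Y\in I_\gamma$ and $\varepsilon\in\{0,1\}$, we take the projection $t\mapsto t^\varepsilon_{\gamma,Y}$.
\item[(B)] For $Y\in I_\gamma$, a set $D$ of ordinals $\leq\gamma$, and a family of maps $v_\delta:Y_\delta\to Y$ with $Y_\delta\in I_\delta$ (for $\delta\in D$), we take the map
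\[ \Pi\to\prod_{\delta\in D}(Y_\delta^*)_{\geq\gamma},\qquad t\mapsto\left(t^0_{\delta,Y_\delta}-v_\delta^*\,t^1_{\gamma,Y}\right)_{\delta\in D}. \]
\end{itemize}
For each $\gamma$ this is a small set of constraints, whose targets vanish in levels less than $\gamma$. Altogether they therefore form a sparse family.

For the rest of this section, we fix a lifting problem $(\alpha,N\xrightarrow{\iota}P\to X,x,p)$ and a solution $\Lambda$ in $\Pi$ obeying these constraints. We write $\xi\in X(x)$ for the image of $p$, and we fix a functional $\chi\in X(x)^*$. Since $\chi$ is arbitrary, it will suffice to prove that $\chi(\xi)=0$.

\subsection{Probes and their classes}\label{subsec:classes}

\begin{defn}
Let $\gamma\leq\alpha$. A \bit{$\gamma$-probe} is a $\gamma$-bounded presheaf $Y$ with a map $Y|_{\K_{\leq\alpha}}\to X$. We write $\chi_Y\in Y^*(x)$ for the pullback of $\chi$. A map of probes is a map of presheaves compatible with their maps to $X$.

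A $\gamma$-probe $Y$ is \bit{pure} if $Y\otimes M\to X\otimes M$ is injective for every module $M=M_{\leq\gamma}$. In that case $Y\to X$ is injective in levels $\leq\gamma$, and in those levels we regard $Y$ as a subpresheaf of $X$.

An element of $X\otimes M$ is \bit{supported} on a finite set $S$ of elements of $X$ if it can be written as $\sum_{s\in S}s\otimes m_s$.
\end{defn}

\begin{lem}\label{probes}
Let $\gamma\leq\alpha$.
\begin{enumerate}
\item Any family of at most $\lambda_\gamma^+$ many $\gamma$-probes maps to a single pure $\gamma$-probe. This may be chosen to contain any given finite set of elements of $X$ of levels $\leq\gamma$.
\item Let $Y$ be a pure $\gamma$-probe, and let $c=\sum_{s\in S}s\otimes\psi_s\in X\otimes Y^*_{\leq\gamma}$, where $S$ is contained in $Y$. Then the \bit{trace} $\tr(c)=\sum_{s\in S}\psi_s(s)$ depends only on $c$.
\end{enumerate}
\end{lem}

\begin{proof}
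For (1), start with the given finite set and the images of the probes in $X|_{\K_{\leq\gamma}}$. Close this set, in countably many steps, under the presheaf operations and under a chosen solution to each finite linear system which has parameters in the set and is solvable in $X|_{\K_{\leq\gamma}}$. The result is a subpresheaf with at most $\lambda_\gamma^+$ elements. It is pure by Cohn's criterion (see \cite[\S 2.1]{Prest}), and its left Kan extension is the desired probe.

For (2), purity implies that $c$ has a unique preimage in $Y\otimes Y^*_{\leq\gamma}$. The trace is the value of the evaluation pairing on this preimage.
\end{proof}

We will use the following connecting construction. Suppose we are given modules $M'\subset M$, an element $m\in M(x)$, and an element $w\in N\otimes(M/M')$ such that $(\iota\otimes1)w$ is the image of $p\otimes m$. Lift $w$ to $\tilde w\in N\otimes M$. Since $P$ is free, the element $p\otimes m-(\iota\otimes 1)\tilde w$ lies in $P\otimes M'\subset P\otimes M$. We denote its image in $X\otimes M'$ by
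\[ \partial(m,w)\in X\otimes M'. \]
Two lifts of $w$ differ by the image of an element of $N\otimes M'$, so this is well-defined. It is natural in $(M'\subset M,m,w)$, and its image in $X\otimes M$ is $\xi\otimes m$.

\begin{lem}\label{classes}
There are elements $c(\gamma,Y)\in X\otimes Y^*_{<\gamma}$, one for each $\gamma\leq\alpha$ and each $\gamma$-probe $Y$, with the following properties.
\begin{enumerate}
\item The image of $c(\gamma,Y)$ in $X\otimes Y^*$ is $\xi\otimes\chi_Y$.
\item Let $D$ be a set of ordinals $\leq\gamma$. For each $\delta\in D$, let $Y_\delta$ be a $\delta$-probe with a map to the $\gamma$-probe $Y$. Put
\[ M=\prod_{\delta\in D}Y_\delta^* \qquad\text{and}\qquad M'=\prod_{\delta\in D}(Y_\delta^*)_{<\delta}\subset M_{<\gamma}. \]
Then there is an element $c'\in X\otimes M'$ which projects to $c(\delta,Y_\delta)$ for each $\delta\in D$, and which has the same image in $X\otimes M_{<\gamma}$ as $c(\gamma,Y)$.
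\item In particular, if $\delta\leq\gamma$ and $Y'\to Y$ is a map from a $\delta$-probe to a $\gamma$-probe, then $c(\delta,Y')$ and $c(\gamma,Y)$ have the same image in $X\otimes(Y')^*_{<\gamma}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y\in I_\gamma$. By the constraints (A), the $(\gamma,Y,\varepsilon)$-coordinate of $\Lambda(t)$ depends only on $t^\varepsilon_{\gamma,Y}$. This defines solutions $\Lambda^\varepsilon_{\gamma,Y}$ in the module $Y^*_{\geq\gamma}$. The constraints (B) with $D=\{\gamma\}$ say that
\[ \Lambda^0_{\gamma,Y'}\circ v^*=(1\otimes v^*)\circ\Lambda^1_{\gamma,Y} \]
for every map $v:Y'\to Y$ between members of $I_\gamma$. Taking $v=\id$, we see that the superscript is irrelevant. So we have solutions $\Lambda_{\gamma,Y}$ which are natural in $Y\in I_\gamma$, and these extend naturally to all $\gamma$-bounded presheaves. For a $\gamma$-probe $Y$, we apply the connecting construction to $Y^*_{<\gamma}\subset Y^*$ and define
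\[ c(\gamma,Y)=\partial\big(\chi_Y,\Lambda_{\gamma,Y}(\chi_Y)\big). \]
(Here and below, we use the same symbol for $\chi_Y$ and for its images in quotients of $Y^*$.) Property (1) is immediate.

For (2), we may assume that $Y\in I_\gamma$ and $Y_\delta\in I_\delta$. Let $t\in\Pi(x)$ have coordinates $t^0_{\delta,Y_\delta}=\chi_{Y_\delta}$ and $t^1_{\gamma,Y}=\chi_Y$, and all other coordinates zero. Let $w$ be the image of $\Lambda(t)$ under the map induced by the projection
\[ \Pi\to\prod_{\delta\in D}(Y_\delta^*)_{\geq\delta}=M/M' \]
onto the coordinates $t^0_{\delta,Y_\delta}$. Put $m=(\chi_{Y_\delta})_\delta\in M(x)$ and $c'=\partial(m,w)$. By the naturality of $\partial$, the element $c'$ projects to each $c(\delta,Y_\delta)$.

The constraint (B) associated to the maps $Y_\delta\to Y$ annihilates $t$. Hence $w$ and $\Lambda_{\gamma,Y}(\chi_Y)$ have the same image in $N\otimes M_{\geq\gamma}$. The remaining assertion of (2) now follows from the naturality of $\partial$ for the maps of pairs
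\[ (M'\subset M)\to(M_{<\gamma}\subset M)\leftarrow(Y^*_{<\gamma}\subset Y^*). \]
Finally, (3) is the case $D=\{\delta\}$.
\end{proof}

A priori, a probe need not contain any support of its own class, so that the trace of this class may be undefined. The next result removes this difficulty. Its proof is a counting argument of the sort familiar from the model theory of modules.

\begin{lem}\label{support}
For each $\gamma\leq\alpha$, there is a finite set $S_\gamma$ of elements of $X$ of levels less than $\gamma$ which supports $c(\gamma,Y)$ for every $\gamma$-probe $Y$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_\gamma$ and $c(Y)=c(\gamma,Y)$. In this proof, we restrict $X$ to $\K_{<\gamma}$ and form all tensor products over that category. By Lemma \ref{classes}(3), a map of $\gamma$-probes $Y'\to Y$ carries $c(Y)$ to $c(Y')$. So any set supporting $c(Y)$ also supports $c(Y')$.

Suppose that no finite set supports all of the $c(Y)$. By recursion on $\eta<\lambda^+$, we choose a $\gamma$-probe $Y_\eta$ and a finite tuple $s^\eta$ supporting $c(Y_\eta)$, such that no $s^\zeta$ with $\zeta<\eta$ supports $c(Y_\eta)$. To do so, pick for each $\zeta<\eta$ a probe whose class is not supported on $s^\zeta$, and let $Y_\eta$ be the direct sum of these. The direct sum $Y_\infty$ of all the $Y_\eta$ is again a $\gamma$-probe. Write $c(Y_\infty)=\sum_j s_j\otimes\psi_j$ and $c(Y_\eta)=\sum_i s_i^\eta\otimes\psi_i^\eta$. Then
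\[ \sum_i s_i^\eta\otimes\psi_i^\eta=\sum_j s_j\otimes\psi_j|_{Y_\eta} \qquad\text{in } X\otimes(Y_\eta^*)_{<\gamma}. \]

The presheaf $X$ is a filtered colimit of finitely presented ones. So for each $\eta$ there is a finitely presented presheaf $E_\eta$ with finite tuples $(e_i^\eta)$ and $(\bar e_j^{\,\eta})$, together with a map $g_\eta:E_\eta\to X$ carrying these to $(s_i^\eta)$ and $(s_j)$, such that
\begin{equation}\label{relation}
\sum_i e_i^\eta\otimes\psi_i^\eta=\sum_j\bar e_j^{\,\eta}\otimes\psi_j|_{Y_\eta} \qquad\text{in } E_\eta\otimes(Y_\eta^*)_{<\gamma}.
\end{equation}
There are at most $\lambda$ isomorphism classes of finitely presented presheaves equipped with two finite tuples. Hence these data are isomorphic for some pair $\zeta<\eta$. Identifying them, and applying $g_\zeta$ to equation \eqref{relation} for $\eta$, we obtain
\[ \sum_i s_i^\zeta\otimes\psi_i^\eta=\sum_j s_j\otimes\psi_j|_{Y_\eta}=c(Y_\eta). \]
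So $s^\zeta$ supports $c(Y_\eta)$, contrary to our choice.
\end{proof}

\subsection{Invariance of the trace}\label{subsec:traces}

For $\gamma\leq\alpha$, choose a pure $\gamma$-probe $Y$ containing $S_\gamma$, and let $\tr_\gamma\in k$ be the trace of the image of $c(\gamma,Y)$ in $X\otimes Y^*_{\leq\gamma}$. This does not depend on $Y$. Indeed, any two such probes map to a third by Lemma \ref{probes}(1), and an expression $\sum_{s\in S_\gamma}s\otimes\psi_s$ for the class of the third restricts to expressions for the other two with the same trace.

\begin{proof}[Proof of Proposition \ref{constraints suffice}]
We show by induction that $\tr_\gamma=0$ for all $\gamma\leq\alpha$. This holds for $\gamma=0$, since $Y^*_{<0}=0$.

Suppose that $\gamma=\delta+1$, so that the elements of $S_\gamma$ have levels $\leq\delta$. Choose a pure $\delta$-probe $Y'$ containing $S_\delta\cup S_\gamma$, and a map from it to a pure $\gamma$-probe $Y$. By Lemma \ref{classes}(3), the classes $c(\delta,Y')$ and $c(\gamma,Y)$ have the same image in $X\otimes(Y')^*_{\leq\delta}$. The trace of this image is $\tr_\delta$ when computed from the first class, and $\tr_\gamma$ when computed from the second. So $\tr_\gamma=\tr_\delta=0$.

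Suppose instead that $\gamma$ is a limit ordinal. Choose $\gamma_0<\gamma$ exceeding the levels of the elements of $S_\gamma$, and let $D=\{\delta:\gamma_0\leq\delta<\gamma\}$. For each $\delta\in D$, choose a pure $\delta$-probe $Y_\delta$ containing $S_\delta\cup S_\gamma$. Since $|D|\leq\lambda_\gamma$, these all map to a single pure $\gamma$-probe $Y$. Let $M'\subset M$ and $c'\in X\otimes M'$ be as in Lemma \ref{classes}(2), and write
\[ c(\gamma,Y)=\sum_{s\in S_\gamma}s\otimes\psi_s . \]
The modules $M'$ and $M$ agree in levels less than $\gamma_0$, so we may form the element
\[ c''=\sum_{s\in S_\gamma}s\otimes(\psi_s|_{Y_\delta})_{\delta\in D}\in X\otimes M'. \]
Then $c'-c''$ maps to zero in $X\otimes M_{<\gamma}$. Now, $M'$ is the increasing union of the $M'_{<\beta}$ for $\beta<\gamma$, and likewise $M_{<\gamma}$ is the union of the $M_{<\beta}$. Hence for some $\beta<\gamma$, the difference $c'-c''$ is the image of an element of $X\otimes M'_{<\beta}$ which maps to zero in $X\otimes M_{<\beta}$. Take $\delta\in D$ with $\delta\geq\beta$. The projection $M'_{<\beta}\to(Y_\delta^*)_{<\delta}$ factors through $M_{<\beta}$, so $c'-c''$ projects to zero in $X\otimes(Y_\delta^*)_{<\delta}$. In other words,
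\[ c(\delta,Y_\delta)=\sum_{s\in S_\gamma}s\otimes\psi_s|_{Y_\delta}. \]
Taking traces gives $\tr_\gamma=\tr_\delta=0$, which completes the induction.

Finally, choose a pure $\alpha$-probe $Y$ containing $S_\alpha$ and $\xi$. By Lemma \ref{classes}(1), the image of $c(\alpha,Y)$ in $X\otimes Y^*_{\leq\alpha}=X\otimes Y^*$ is $\xi\otimes\chi_Y$. Thus $\chi(\xi)=\tr_\alpha=0$, as we needed to show.
\end{proof}

\section{The proof of Theorem \ref{positive}}\label{sec:proof}

We now assume that $\kappa$ is not Woodin, and fix a locally small category $\A$. In \S\ref{subsec:kan} we represent $\A$ by chain complexes, and in \S\ref{subsec:spaces} we pass from chain complexes to spaces.

\subsection{A derived Kan extension}\label{subsec:kan}

Write $\A$ as the union of an increasing sequence $(\A_\beta)_{\beta<\kappa}$ of small full subcategories. Let $\K$ be the category whose objects are the pairs $(a,\beta)$ with $a\in\A_\beta$, and whose morphisms are given by
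\[ \hom_\K((a,\beta),(c,\gamma))=\begin{cases}\hom_\A(a,c),&\gamma\leq\beta\\ \emptyset,&\gamma>\beta.\end{cases} \]
This is a descending category with $\ell(a,\beta)=\beta$, and it comes with a projection $\pi:\K\to\A$. For $b\in\A$, we write $\pi_{/b}$ for the category of pairs $(y\in\K,\pi y\to b)$, and $(\pi_{/b})_{\leq\alpha}$ for its small full subcategory on the pairs with $\ell(y)\leq\alpha$.

\begin{lem}\label{cofinal}
If $b\in\A_\alpha$, then the inclusion $(\pi_{/b})_{\leq\alpha}\hookrightarrow\pi_{/b}$ is homotopy cofinal.
\end{lem}

\begin{proof}
We must show that for each object $((a,\beta),f)$ of $\pi_{/b}$, the category of objects of $(\pi_{/b})_{\leq\alpha}$ under it has contractible nerve. If $\beta\leq\alpha$, then this category has an initial object. Otherwise, its objects are the tuples $(c,\gamma,u,v)$, where $\gamma\leq\alpha$, $c\in\A_\gamma$, and $a\xrightarrow{u}c\xrightarrow{v}b$ is a factorization of $f$. The natural zigzag
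\[ (c,\gamma,u,v)\xleftarrow{\id_c}(c,\alpha,u,v)\xrightarrow{v}(b,\alpha,f,\id_b) \]
then connects the identity functor to a constant one.
\end{proof}

Let $\Gamma$ and $J$ be as in Theorem \ref{lifting}. For $b\in\A$, consider the bar complex computing the homotopy colimit of $J$ over $\pi_{/b}$. In degree $n$ it is the direct sum of the $J(y_0)$ over the chains $y_0\to\cdots\to y_n$ in $\pi_{/b}$. We define $\Psi(b)$ to be its truncation $\tau_{\leq1}$.\footnote{Explicitly, $\tau_{\leq 1}C$ is the two-term complex $C_1/dC_2\to C_0$.} This is a strict functor from $\A$ to (large) complexes of $k[\Gamma]$-modules. Each object $(y,f)$ of $\pi_{/b}$ determines a chain map $j_{y,f}:J(y)\to\Psi(b)$, and $\Psi(g)\circ j_{y,f}=j_{y,gf}$.

\begin{prop}\label{complexes}
The complexes $\Psi(b)$ have small homology. Moreover, if $f,g:a\to b$ are distinct morphisms in $\A_\alpha$ and $x=(a,\alpha)$, then $j_{x,f}\neq j_{x,g}$ in $D(k[\Gamma])$.
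\end{prop}

\begin{proof}
Let $b\in\A_\alpha$. By Lemma \ref{cofinal} and the cofinality theorem for homotopy colimits \cite[\S 19.6]{Hirsch}, replacing $\pi_{/b}$ with $(\pi_{/b})_{\leq\alpha}$ does not change $\Psi(b)$ up to quasi-isomorphism. This gives the first claim.

The bar complex for $(\pi_{/b})_{\leq\alpha}$ is $P_\bullet\otimes J$, where $P_\bullet$ is the bar resolution of the presheaf $X=k[\hom_\A(\pi(-),b)]$ on $\K_{\leq\alpha}$. Put $P=P_0$, which is free on the objects of $(\pi_{/b})_{\leq\alpha}$, and let $N$ be the kernel of $P\to X$. By right exactness, we obtain a quasi-isomorphism
\[ \mathrm{cone}(N\otimes J\to P\otimes J)\xrightarrow{\sim}\Psi(b). \]
Let $p\in P(x)$ be the difference of the generators corresponding to $(x,f)$ and $(x,g)$. Then $j_{x,f}-j_{x,g}$ is the composite of the map $p\otimes-:J(x)\to P\otimes J$ with the inclusion into the cone.

Suppose that this composite vanishes in $D(k[\Gamma])$. Then $p\otimes-$ lifts to $N\otimes J$ in $D(k[\Gamma])$. As all three objects are modules, it lifts as a map of $k[\Gamma]$-modules. By Theorem \ref{lifting}, we have $p\in N(x)$. But the image of $p$ in $X(x)=k[\hom_\A(a,b)]$ is $f-g\neq0$, a contradiction.
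\end{proof}

\subsection{From complexes to spaces}\label{subsec:spaces}

For a nonnegatively graded complex $C$ of $k[\Gamma]$-modules, let $K(C)$ be the simplicial $k[\Gamma]$-module associated to the shift $C[1]$ by the Dold--Kan correspondence. We write
\[ \Phi(C)=E\Gamma\times_\Gamma K(C) \]
for its Borel construction. This is a connected simplicial set over $B\Gamma$, with $\pi_1\cong H_0(C)\rtimes\Gamma$ and $\pi_n\cong H_{n-1}(C)$ for $n\geq2$.

\begin{lem}\label{spaces}
Let $M$ be a $k[\Gamma]$-module, and let $u,v:M\to C$ be chain maps. If $\Phi(u)=\Phi(v)$ in the unpointed homotopy category, then $u=v$ in $D(k[\Gamma])$.
\end{lem}

\begin{proof}
The projection $\Phi(M)\to B\Gamma$ is surjective on $\pi_1$, and $\Gamma$ has trivial center. So the component of this projection in the derived mapping space $\mathrm{Map}(\Phi(M),B\Gamma)$ is contractible. It follows that $\Phi(u)$ and $\Phi(v)$ are homotopic over $B\Gamma$. Equivalently, $K(u)=K(v)$ in the homotopy category of simplicial $\Gamma$-sets, taken with respect to the underlying weak equivalences.

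Both functors in the free/forgetful adjunction between simplicial $\Gamma$-sets and simplicial $k[\Gamma]$-modules preserve weak equivalences, so this adjunction descends to homotopy categories. We deduce that $u[1]\circ\epsilon=v[1]\circ\epsilon$ in $D(k[\Gamma])$, where
\[ \epsilon:C_*(K(M);k)\to M[1] \]
is the counit. Since $k$ is a prime field, the Hurewicz theorem shows that $\epsilon$ is an isomorphism on $H_1$. Since $\Gamma$ is free, $k[\Gamma]$ has global dimension one, and so every complex is isomorphic in $D(k[\Gamma])$ to the sum of its shifted homology modules. Hence $\epsilon$ admits a section, and $u=v$.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{positive}]
We set $\Theta=\Phi\circ\Psi$. Each $\Theta(b)$ is connected. Its homotopy groups vanish above degree $2$, and they are small by Proposition \ref{complexes}. So it is weakly equivalent to a small CW complex, and by choosing such equivalences we obtain a functor $\A\to\Ho$.

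Suppose that $f,g:a\to b$ have the same image in $\Ho$. Choose $\alpha$ with $a,b\in\A_\alpha$, and put $x=(a,\alpha)$. Precomposing with $\Phi(j_{x,\id_a})$, we find that $\Phi(j_{x,f})=\Phi(j_{x,g})$ in the homotopy category. By Lemma \ref{spaces}, we have $j_{x,f}=j_{x,g}$ in $D(k[\Gamma])$. Proposition \ref{complexes} then gives $f=g$.
\end{proof}

\begin{thebibliography}{CSS05}

\bibitem[AR94]{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[ART88]{ART} J.~Ad\'amek, J.~Rosick\'y, and V.~Trnkov\'a, \emph{Are all limit-closed subcategories of locally presentable categories reflective?}, Categorical algebra and its applications, Lecture Notes in Math. 1348, Springer, 1988, 1--18.

\bibitem[CSS05]{CSS} C.~Casacuberta, D.~Scevenels, and J.~H.~Smith, \emph{Implications of large-cardinal principles in homotopical localization}, Adv. Math. \textbf{197} (2005), 120--139.

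\bibitem[DL18]{DLL} I.~Di Liberti and F.~Loregian, \emph{Homotopical algebra is not concrete}, J. Homotopy Relat. Struct. \textbf{13} (2018), 673--687.

\bibitem[Fre70]{Freyd} P.~Freyd, \emph{Homotopy is not concrete}, The Steenrod algebra and its applications, Lecture Notes in Math. 168, Springer, 1970, 25--34.

\bibitem[Hir03]{Hirsch} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, American Mathematical Society, 2003.

\bibitem[Isb63]{Isbell} J.~R.~Isbell, \emph{Two set-theoretical theorems in categories}, Fund. Math. \textbf{53} (1963), 43--49.

\bibitem[Ku\v{c}71]{Kucera} L.~Ku\v{c}era, \emph{Every category is a factorization of a concrete one}, J. Pure Appl. Algebra \textbf{1} (1971), 373--376.

\bibitem[Pre09]{Prest} M.~Prest, \emph{Purity, spectra and localisation}, Encyclopedia Math. Appl. 121, Cambridge University Press, 2009.

\bibitem[Prz10]{PrzGroups} A.~J.~Prze\'zdziecki, \emph{An ``almost'' full embedding of the category of graphs into the category of groups}, Adv. Math. \textbf{225} (2010), 1893--1913.

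\bibitem[Prz14]{PrzAb} A.~J.~Prze\'zdziecki, \emph{An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. \textbf{257} (2014), 527--545.

\bibitem[PT80]{PT} A.~Pultr and V.~Trnkov\'a, \emph{Combinatorial, algebraic and topological representations of groups, semigroups and categories}, North-Holland, 1980.

\bibitem[Trn66]{Trnkova} V.~Trnkov\'a, \emph{Universal categories}, Comment. Math. Univ. Carolin. \textbf{7} (1966), 143--206.

\bibitem[Wil20]{Wil1} T.~M.~Wilson, \emph{Weak Vop\v{e}nka's Principle does not imply Vop\v{e}nka's Principle}, Adv. Math. \textbf{363} (2020), 106986.

\bibitem[Wil22]{Wil2} T.~M.~Wilson, \emph{The large cardinal strength of weak Vop\v{e}nka's principle}, J. Math. Log. \textbf{22} (2022), 2150024.

\end{thebibliography}

\end{document}
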